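\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\newcommand{\A}{\mathbb A}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathcal Q}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\up}{^{\uparrow}}
\newcommand{\eqd}{\overset{d}{=}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{$q$-exchangeability via sorting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $0<q<1$, Gnedin and Olshanski proved that the extreme $q$-exchangeable
laws of an infinite real-valued word are the $q$-shuffles of weakly increasing
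words. We give a short proof from first principles. Sorting the first $n$
letters of a $q$-exchangeable word and then reshuffling them preserves the law.
As $n$ grows, the sorted letters converge by monotonicity and the shuffles
stabilize. The argument treats all real alphabets at once, and it yields the
unique decomposition into extreme measures as well. One additional estimate
extends it to arbitrary Borel linear orders.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Consider a random word $w=w_1w_2\cdots$ whose letters belong to a Borel set
$\A\subseteq\R$, and fix $0<q<1$. The word is called \emph{$q$-exchangeable} if
turning an increasing pair of adjacent letters into a decreasing pair costs a
factor $q$ in probability. At $q=1$ this would be ordinary exchangeability,
which is described by de Finetti's theorem \cite{Al}. For $q<1$ the description
is due to Gnedin and Olshanski \cite[Theorem~4.8]{GO}: an extreme
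$q$-exchangeable word is obtained from a fixed word $v_1\le v_2\le\cdots$ by
drawing its letters without replacement, the position of each draw among the
remaining letters being geometrically distributed. This procedure is the
\emph{infinite $q$-shuffle}.

The proof in \cite{GO} has three stages. For a finite alphabet, the Martin
boundary of a $q$-Pascal pyramid is computed from MacMahon's formula and the
asymptotics of Gaussian multinomial coefficients, and general boundary theory
places the extreme measures in it. The alphabets $\N$ and $\R$ are then reached
in turn, by showing that monotone maps preserve $q$-exchangeability and
ergodicity. The binary case had been settled by the boundary method in
\cite{GO2}. Dordzhiev \cite{Do} later rederived that case from a quantitative
finite version, obtained by estimating $q$-binomial coefficients. We know of no
other proof for general alphabets.

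The proof given here rests on one observation: \emph{the $k$th smallest of
$w_1,\dots,w_n$ can only decrease as $n$ grows}. Hence every infinite word $w$
has a sorted version $w\up$. If $w$ is $q$-exchangeable, its first $n$ letters
can be sorted and then permuted by an independent Mallows permutation
$\sigma_n$ without changing their law. We take for $\sigma_n$ the relative order
of the first $n$ draws of a single infinite $q$-shuffle $\sigma$, so that
$\sigma_n(j)=\sigma(j)$ for large $n$. In the limit,
\[
w_1w_2\cdots\ \eqd\ w\up_{\sigma(1)}w\up_{\sigma(2)}\cdots,
\]
and the theorem can be read off from this identity. No boundary theory,
martingale convergence, ergodic decomposition or $q$-identity is used, and the
alphabet is never changed.

The preparatory facts are known, and we prove all of them. The description of
finite $q$-exchangeable words by the Mallows measure \cite{Ma}, the infinite
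$q$-shuffle and its approximation by finite shuffles come from \cite{GO}. The
coupling of $\sigma_n$ with $\sigma$ is spelled out by Basu and Bhatnagar
\cite[Lemma~2.1]{BB}, and a general form of formula \eqref{law} below is in
Pitman and Tang \cite{PT}. Passing to an infinite representation from a finite
one is a classical strategy for $q=1$; see Diaconis and Freedman \cite{DF}. Our
contribution is to carry out this passage through the order statistics.

The proof is complete at the end of Section~\ref{s5}. Section~\ref{s6} is a
complement on more general ordered alphabets, such as $\R^d$ with the
lexicographic order, to which the argument of \cite{GO} does not apply (see
Remark~7.1 there).

\section{$q$-exchangeability and sorting}\label{s2}

Throughout, $0<q<1$ and $\N=\{1,2,\dots\}$. Words may be finite or infinite. We
write $w|_n=w_1\cdots w_n$ for a prefix of $w$, and
$w\circ\pi=w_{\pi(1)}w_{\pi(2)}\cdots$ for the word read along a sequence $\pi$
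of positions. An \emph{inversion} is a pair $i<j$ with $w_i>w_j$, and $\inv(w)$
counts the inversions of a finite word. Thus $w$ is \emph{inversion-free} when
$w_1\le w_2\le\cdots$. Let $T_i$ interchange the letters in positions $i$ and
$i+1$.

\begin{definition}\label{def}
A Borel probability measure $P$ on $\A^n$, where $1\le n\le\infty$, is
\emph{$q$-exchangeable} if for every $i<n$
\begin{equation}\label{qex}
P(T_iB)=q\,P(B)\qquad\text{for all Borel sets }B\subseteq\{w: w_i<w_{i+1}\}.
\end{equation}
The same term is applied to a random word with law $P$.
\end{definition}

Since $T_i$ is an involution which fixes the words with $w_i=w_{i+1}$, condition
\eqref{qex} says that $P\circ T_i$ has density $q^{\sgn(w_{i+1}-w_i)}$ with
respect to $P$. The $T_i$ generate all finitary permutations, so this is the
quasi-invariance required in \cite[Definition~2.1]{GO}.

Condition \eqref{qex} is preserved by mixtures. Both of its sides are finite
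measures in $B$, and so are determined by their values on cylinder sets. Hence
an infinite word is $q$-exchangeable if and only if all its prefixes are.

\begin{definition}\label{sort}
The \emph{sorted version} of a word $w$ is the word $w\up$ of the same length
with letters
\begin{equation}\label{up}
w\up_k=\inf_{\#I=k}\ \max_{i\in I}w_i\ \in[-\infty,\infty),
\end{equation}
where $I$ runs over the $k$-element sets of positions in $w$.
\end{definition}

For a finite word this is the usual increasing rearrangement. In all cases,
\eqref{up} shows that the map $w\mapsto w\up$ is Borel, takes inversion-free
values, fixes inversion-free words, and is unaffected by an arbitrary
permutation of the positions. Every finite set $I$ lies within some prefix, so
for \emph{every} infinite word $w$ and every $k$,
\begin{equation}\label{mono}
(w|_n)\up_k\ \downarrow\ w\up_k\qquad\text{as }n\to\infty.
\end{equation}

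\section{The finite $q$-shuffle}\label{s3}

We identify a permutation $\pi\in\Sym_n$ with the word $\pi(1)\cdots\pi(n)$. The
\emph{Mallows measure} $\Q_n$ is the probability measure on $\Sym_n$ with
$\Q_n(\pi)$ proportional to $q^{\inv(\pi)}$.

\begin{proposition}\label{finite}
Let $\rho$ be a random permutation with law $\Q_n$.
\begin{enumerate}
\item[(i)] If $u\in\A^n$ is inversion-free, then $u\circ\rho$ is
$q$-exchangeable.
\item[(ii)] If $y$ is a $q$-exchangeable word of length $n$, independent of
$\rho$, then $y\eqd y\up\circ\rho$.
\end{enumerate}
\end{proposition}

\begin{proof}
For a probability measure $\kappa$ on the finite set of rearrangements of $u$,
condition \eqref{qex} reads
\begin{equation}\label{ratio}
\kappa\{T_iz\}=q\,\kappa\{z\}\qquad\text{whenever }z_i<z_{i+1}.
\end{equation}

(i) Let $z_i<z_{i+1}$. If $u\circ\pi=z$, then $\pi(i)<\pi(i+1)$, because $u$ is
inversion-free. So $T_i$ is a bijection from $\{\pi:u\circ\pi=z\}$ to
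$\{\pi:u\circ\pi=T_iz\}$ which adds exactly one inversion. This gives
\eqref{ratio} for the law of $u\circ\rho$.

(ii) Let $\nu$ be the law of $y\up$, and let $\kappa_u$ be the conditional law
of $y$ given $y\up=u$; it is carried by the rearrangements of $u$. Fix $\pi$ and
$i$, and let $C$ be any Borel set of inversion-free words $u$ satisfying
$u_{\pi(i)}<u_{\pi(i+1)}$. For $B=\{u\circ\pi:u\in C\}$, relation \eqref{qex}
becomes
\[
\int_C\kappa_u\{T_i(u\circ\pi)\}\,\nu(du)
=q\int_C\kappa_u\{u\circ\pi\}\,\nu(du).
\]
There are finitely many pairs $(\pi,i)$, so $\kappa_u$ satisfies \eqref{ratio}
for $\nu$-almost every $u$. Any two rearrangements of $u$ are connected by swaps
of unequal adjacent letters. Therefore \eqref{ratio} prescribes the ratio of any
two masses, and only one probability measure satisfies it. By (i), this measure
is the law of $u\circ\rho$.
\end{proof}

\section{The infinite $q$-shuffle and the main theorem}\label{s4}

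Let $\xi_1,\xi_2,\dots$ be independent, with $\Prob(\xi_j=k)=(1-q)q^{k-1}$ for
$k\in\N$.

\begin{definition}\label{shuffle}
For $j=1,2,\dots$ in turn, let $\sigma(j)$ be the $\xi_j$th smallest element of
$\N\setminus\{\sigma(1),\dots,\sigma(j-1)\}$. The \emph{infinite $q$-shuffle} of
$v\in\A^\infty$ is the random word $v\circ\sigma$, and its law is denoted
$P^{(v)}$.
\end{definition}

The first $n$ draws are specified by their set
$D_n=\{\sigma(1),\dots,\sigma(n)\}$ together with their relative order
$\sigma_n\in\Sym_n$, where
\[
\sigma_n(j)=\#\{i\le n:\sigma(i)\le\sigma(j)\},\qquad j=1,\dots,n.
\]

\begin{lemma}\label{coupling}
\textup{(i)} Almost surely, $\sigma$ is a bijection of $\N$, and for each $j$ we
have $\sigma_n(j)=\sigma(j)$ for all large $n$.

\textup{(ii)} The permutation $\sigma_n$ has law $\Q_n$ and is independent of
$D_n$.
\end{lemma}

\begin{proof}
(i) Almost surely $\xi_j=1$ infinitely often, and each such step removes the
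least remaining integer. So every integer is drawn, and exactly once. As soon as
$1,\dots,\sigma(j)$ have all been drawn, $\sigma_n(j)=\sigma(j)$.

(ii) Let $a=a_1\cdots a_n$ be a word of distinct positive integers. The first
$n$ draws spell $a$ precisely when, for all $j\le n$,
\[
\xi_j-1=a_j-1-\#\{i<j:a_i<a_j\}=a_j-j+\#\{i<j:a_i>a_j\}.
\]
This event has probability
\begin{equation}\label{law}
(1-q)^n\,q^{\sum_{j}(a_j-j)}\cdot q^{\inv(a)},
\end{equation}
which is a function of the set $\{a_1,\dots,a_n\}$ multiplied by the Mallows
weight of the relative order of $a$.
\end{proof}

Let $V\subseteq\A^\infty$ be the Borel set of infinite inversion-free words.

\begin{proposition}\label{exist}
For $v\in V$, the measure $P^{(v)}$ is $q$-exchangeable and is concentrated on
$\{w:w\up=v\}$.
\end{proposition}

\begin{proof}
We have $(v\circ\sigma)|_n=u\circ\sigma_n$, where $u$ is the subword of $v$
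occupying the positions in $D_n$. The word $u$ is inversion-free and, by
Lemma~\ref{coupling}(ii), independent of $\sigma_n$. So each prefix is
$q$-exchangeable by Proposition~\ref{finite}(i). Since $\sigma$ is almost surely
a bijection, $(v\circ\sigma)\up=v\up=v$.
\end{proof}

The map $(v,\sigma)\mapsto v\circ\sigma$ is Borel, so the measures $P^{(v)}$ can
be mixed over $v$. The second assertion below is Theorem~4.8 of \cite{GO}.

\begin{theorem}[Gnedin--Olshanski]\label{main}
Let $\A$ be any Borel subset of $\R$. The formula
\begin{equation}\label{mix}
P=\int_V P^{(v)}\,\mu(dv)
\end{equation}
defines a bijection between Borel probability measures $\mu$ on $V$ and
$q$-exchangeable measures $P$ on $\A^\infty$, and $\mu$ is the law of $w\up$
under $P$. In particular, $v\mapsto P^{(v)}$ is a bijection from $V$ onto the
set of extreme $q$-exchangeable measures.
\end{theorem}

\section{The case of a real alphabet}\label{s5}

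\begin{proof}[Proof of Theorem~\ref{main}]
Let $w$ have a $q$-exchangeable law $P$, and take $\sigma$ independent of $w$.
By Proposition~\ref{finite}(ii) and Lemma~\ref{coupling}(ii),
\begin{equation}\label{step}
w|_n\ \eqd\ (w|_n)\up\circ\sigma_n\qquad\text{for every }n.
\end{equation}
The $j$th letter on the right is $(w|_n)\up_{\sigma_n(j)}$. Its subscript is
eventually equal to $\sigma(j)$, so by \eqref{mono} this letter converges almost
surely to $w\up_{\sigma(j)}$. Thus, for fixed $m$, the first $m$ letters on the
right converge almost surely in $[-\infty,\infty)^m$, while their joint law is
that of $w|_m$ for all $n\ge m$. Hence
\begin{equation}\label{limit}
w\ \eqd\ w\up\circ\sigma.
\end{equation}
In particular, all letters of $w\up\circ\sigma$ lie in $\A$ almost surely. Since
$\sigma$ is onto, the same is true of $w\up$, that is, $w\up\in V$ almost
surely. As $w\up$ is independent of $\sigma$, identity \eqref{limit} is
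\eqref{mix} with $\mu$ the law of $w\up$.

Conversely, Proposition~\ref{exist} shows that for any $\mu$ the mixture
\eqref{mix} is $q$-exchangeable and gives $w\up$ the law $\mu$. So
$\mu\mapsto P$ is a bijection. Being affine, it matches extreme points with
extreme points. The extreme probability measures on $V$ are the point masses,
because any other measure gives some Borel set a mass strictly between $0$ and
$1$, and splits by conditioning on that set and its complement. The point mass
at $v$ corresponds to $P^{(v)}$.
\end{proof}

\begin{remark}
The case $q>1$ reduces to the one treated here: changing the sign of every
letter replaces $q$ by $q^{-1}$. For $q=1$, Proposition~\ref{finite} remains
true with $\rho$ uniform, but then $\rho(1)$ tends to infinity in probability as
$n\to\infty$. An exchangeable word therefore samples the bulk of its sorted
prefix, whereas a $q$-exchangeable word samples the lower edge, where
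\eqref{mono} applies.
\end{remark}

\section{The case of a general ordered alphabet}\label{s6}

Now let $\A$ be a standard Borel space with a linear order whose graph is a
Borel subset of $\A\times\A$. Sorting a finite word is still a Borel operation,
but the infimum \eqref{up} need not exist for an infinite word. Call
$w\in\A^\infty$ \emph{stable} if, for each $k$, the letter $(w|_n)\up_k$ is the
same for all large $n$, and let $w\up_k$ be this letter. Stable words form a
Borel set, on which $w\mapsto w\up$ is a Borel map into $V$. Every rearrangement
of a word $v\in V$ is stable and has sorted version $v$. With this reading of
$w\up$, Propositions~\ref{finite} and~\ref{exist} keep their proofs, and so
\eqref{step} remains valid.

\begin{proposition}\label{general}
A $q$-exchangeable word over $\A$ is almost surely stable, and the conclusions
of Theorem~\ref{main} hold for $\A$.
\end{proposition}

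\begin{proof}
Let $n>k$. If $(w|_n)\up_k\ne(w|_{n-1})\up_k$, then fewer than $k$ of the
letters $w_1,\dots,w_{n-1}$ are less than or equal to $w_n$. For a word
$u\circ\sigma_n$ with $u$ inversion-free, the latter event forces
$\sigma_n(n)\le k$. Next, $\Prob(\sigma_n(n)=j)$ is proportional to $q^{n-j}$,
because a last letter $j$ takes part in $n-j$ inversions, whatever the order of
the other letters. By \eqref{step},
\[
\Prob\bigl((w|_n)\up_k\ne(w|_{n-1})\up_k\bigr)\le\Prob(\sigma_n(n)\le k)
=q^{n-k}\,\frac{1-q^k}{1-q^n}\le q^{n-k}.
\]
The Borel--Cantelli lemma now gives stability. Consequently, for each $m$, the
first $m$ letters on the right of \eqref{step} almost surely \emph{coincide}
with those of $w\up\circ\sigma$ for all large $n$. Bounded convergence, applied
to indicators of Borel subsets of $\A^m$, yields \eqref{limit}. The rest of the
proof of Theorem~\ref{main} is unchanged.
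\end{proof}

\end{document}
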